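\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\p}{\partial}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ri}{{\rm i}}
\newcommand{\dd}{{\rm d}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\dv}{{\rm div}\,}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fA}{\mathfrak A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\sA}{\mathsf A}
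\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\sM}{\mathsf M}
\newcommand{\avq}{\mathsf q}
\newcommand{\avj}{\mathsf j}

\begin{document}

\begin{center}
{\Large\bf Absence of ballistic transport in quantum spin systems\\[0.1cm]
with finitely many conserved quantities}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

\noindent
Ballistic transport under a lattice Hamiltonian is commonly read as a sign of integrability. The known structure of Euler hydrodynamics does not enforce this, since an ordinary fluid carries sound with only a few conservation laws. We prove that a translation-invariant quantum spin system cannot behave like such a fluid. If finitely many local conserved quantities are complete, then their average currents vanish in all the associated generalised Gibbs ensembles, and the Euler equations reduce to $\p_t\avq=0$. Completeness may be understood in the sense of hydrodynamic projections, on an arbitrarily small open set of ensembles, where the Drude weights then vanish. It may also be understood in the sense of the ergodic hypothesis. The conserved quantities need not be on-site or commute with each other, and no parity or time-reversal symmetry is used. The result holds at all temperatures in chains, and at high temperature in every dimension. At infinite temperature completeness in that one state is enough, and quasi-local quantities are allowed. There we also prove a sharp inequality which needs no completeness assumption: the Mazur bound of a finite commuting family accounts for at most two thirds of the total Drude weight of its generalised currents. The proofs combine the Euler-scale Kubo-Martin-Schwinger relation of Doyon and Durnin with the commutativity of the hydrodynamic flows.

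\tableofcontents

\section{Introduction}

At the largest scales of space and time, an isolated many-body system is expected to be described by the Euler equations
\beq\label{euler}
	\p_t \avq_i+\nabla\cdot\avj_i(\avq)=0 .
\eeq
There is one equation for each extensive conserved quantity, or charge, $Q_i$. The functions $\avj_i$ are the average currents in the generalised Gibbs ensembles (GGEs) $e^{-\sum_i\beta^iQ_i}$, written in terms of the average densities \cite{Spohn,DoyonNotes}. Their Jacobian gives the velocities of sound and the Drude weights.

For quantum spins, two behaviours are familiar. Integrable chains have infinitely many charges and transport them ballistically \cite{CDY,BCDF}. Non-integrable models are believed to have finitely many, and no ballistic transport. The link between Drude weights and integrability was conjectured by Castella, Zotos and Prelov\v sek \cite{CZP}, and one direction is well understood: a charge which overlaps with a current gives a positive Drude weight, by the Mazur bound \cite{Mazur,Suzuki,ZNP,IP}. Doyon \cite{DoyonProj} turned the bound into an equality, by projecting onto a Hilbert space of conserved charges, and derived the linearised form of \eqref{euler}. That theory is indifferent to the dimension of the space. It leaves room for a third behaviour, in which a spin Hamiltonian has a few local charges and, like a gas, has sound waves.

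The usual objection to this is that a lattice has no conserved momentum. But any charge that overlaps with a current would do in its place. The rigorous results we know of are versions of Bloch's theorem. Thermal states carry no current of an on-site charge \cite{Watanabe,BF} and no current of energy \cite{KS}; see \cite{KW} for other charges. Such arguments settle the case where the only charges are the energy and on-site symmetries (a recent discussion is in \cite{SDKH}). They stop as soon as a further charge is present, and the corresponding GGEs can indeed carry currents \cite{ES,WatanabeGGE}. From the algebraic side, Hokkyo \cite{Hokkyo} showed that a nearest-neighbour chain whose energy current is exactly conserved has a whole hierarchy of charges, and Sanatani, Shiraishi and Ishii \cite{SSI} obtained Yang-Baxter integrability from this condition. Exact conservation of a current is, however, much more than ballistic transport.

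Doyon and Durnin \cite{DD} asked which equations \eqref{euler} can arise from a short-range system. Each of a set of commuting charges $Q_k$ generates its own flow, whose average currents are the derivatives of a free energy flux $g_k(\beta)$. They proved that the fluxes obey the Euler-scale Kubo-Martin-Schwinger (EKMS) relation, which for spins reads
\beq\label{ekmsintro}
	\sum_k\beta^kg_k=0,
\eeq
and they raised the problem of finding all such constraints.

Here we solve this problem for spin systems with a finite, complete set of local charges, at all temperatures in one dimension and at high temperature in general. The full constraint is
\beq\label{zero}
	g_k=0\qquad\mbox{for every }k,
\eeq
so the third behaviour does not occur. Put the other way round, if a single GGE built from local charges carries a current, then no finite set of local charges is complete. We also treat non-commuting charges, another question left open in \cite{DD}.

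The mechanism is as follows. The microscopic flows commute, and completeness forces their flux Jacobians to commute too. This is a nonlinear differential equation for the $g_k$. Ordinary fluids satisfy it, together with \eqref{ekmsintro}. What sets spins apart is that $\beta=0$ is an interior point of their manifold of states. Around that point, the two conditions express zero as a sum of squares, and \eqref{zero} follows by analyticity. Commuting hydrodynamic flows are a familiar feature of integrable systems \cite{Tsarev,Bulchandani,BCD}, and the algebra that appears at $\beta=0$ is related to that of \cite{BN}. Here they serve as an obstruction.

We do not prove that any particular Hamiltonian has a finite complete set of charges. That is a separate problem \cite{DoyonProj}; for the absence of additional strictly local charges see \cite{Shiraishi,DHM}.

The setting is described in section \ref{sectSetting} and the theorems are stated in section \ref{sectMain}. Section \ref{sectAppl} gives consequences and examples. Section \ref{sectExchange} establishes a symmetry of Drude weights, which is used in section \ref{sectInfinite} at infinite temperature and in section \ref{sectProof} for general ensembles. Three appendices contain supporting lemmas.

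\section{Spin systems in $d$ dimensions and their thermodynamic states}\label{sectSetting}

\subsection{Charges and currents}

Each site of $\Z^d$ carries the space $\C^\kappa$, with $\kappa<\infty$. Let $\fA$ be the $C^*$ algebra of observables, $\tr$ its trace state, and $a(x)$ the translate of $a$ by $x$. For $S\subset\Z^d$, let $E_S$ be the normalised partial trace over the complement of $S$, and set $E_r=E_{[-r,r]^d}$. An observable is \emph{local} if $a=E_ra$ for some $r$. It is \emph{quasi-local} if $\|a-E_ra\|$ decays faster than every power of $r$. With the corresponding norms, quasi-local observables form a Fr\'echet algebra $\fA_\infty$. A \emph{divergence} is an observable
\[
	\nabla\cdot\boldsymbol b=\sum_{\alpha=1}^d\big(b^\alpha-b^\alpha(-e_\alpha)\big),\qquad b^\alpha\in\fA_\infty .
\]

A \emph{charge} $X=\sum_xq_X(x)$ is specified by a traceless Hermitian density $q_X\in\fA_\infty$, modulo divergences. It is local if it has a local density. It defines the derivation $\delta_Xa=\ri\sum_x[q_X(x),a]$. By the Lieb-Robinson bound, $\delta_X$ generates a group of automorphisms $\tau_t^X$, which acts smoothly on $\fA_\infty$ \cite{NSY,KapSop}. The bracket $\ri[K,X]$ is the charge with density $\delta_Kq_X$, and its derivation is $[\delta_K,\delta_X]$. If the bracket is zero, the two flows commute, and there is a traceless Hermitian \emph{generalised current} \cite{DY} such that
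\beq\label{cont}
	\delta_Kq_X+\nabla\cdot\boldsymbol j_{KX}=0 .
\eeq
All results hold for each spatial direction separately. We fix the first, and write $j_{KX}$ for the first component of $\boldsymbol j_{KX}$.

The Hamiltonian is a fixed charge $H$. A charge $X$ is \emph{conserved} if it commutes with $H$, and its physical current is $j_X=j_{HX}$. We call a state \emph{stationary} if it is invariant under translations and under $\tau^H$. Stationary states form a compact convex set $\cS$, whose extreme points we call \emph{ergodic}.

\subsection{Hydrodynamic projection}\label{ssectProj}

Write $\omega(a;b)=\omega(ab)-\omega(a)\omega(b)$. A translation-invariant state is \emph{clustering} if, for $a,b$ supported in cubes of side $r$ at a distance $R$ from each other,
\beq\label{clus}
	|\omega(a;b)|\le Cr^p\|a\|\|b\|e^{-cR},
\eeq
with constants $C,p,c>0$. For such a state the form
\[
	(a,b)_\omega=\sum_x\omega(a^*;b(x))
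\]
is continuous and positive semi-definite on $\fA_\infty$, and it vanishes on constants and divergences. Dividing by null vectors and completing gives the Hilbert space $\cH_\omega$ of extensive observables \cite{Doyon2017,DoyonProj}. A charge $X$ defines the vector $q_X$, which we also denote by $X$. Summation by parts gives
\beq\label{moment}
	\sum_xx_\alpha\,\omega\big(a^*;(\nabla\cdot\boldsymbol b)(x)\big)=-(a,b^\alpha)_\omega .
\eeq

A flow which preserves $\omega$ acts on $\cH_\omega$ as a strongly continuous unitary group. Let $\fa$ be a finite-dimensional space of commuting charges whose flows preserve $\omega$. We denote by $\PP_\fa$ the orthogonal projection onto the vectors fixed by all these flows. By von Neumann's ergodic theorem, it is the strong limit of averages of $\tau^Z_1$ over large balls of $Z\in\fa$. For $\fa=\R H$ we write simply $\PP$. Its range $\cQ_\omega$ is the space of all conserved extensive (or pseudolocal) charges, and
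\[
	\|\PP j_X\|_\omega^2=\lim_{T\to\infty}\frac1T\int_0^T\dd t\,\sum_x\omega\big(j_X;\tau^H_tj_X(x)\big)
\]
is the \emph{Drude weight} of $X$. The subscript $0$ will refer to the infinite-temperature state $\omega=\tr$.

The following standard fact is proved in appendix \ref{appDens}.

\begin{lemma}\label{lemDiv}
If $c\in\fA_\infty$ is traceless and $(c,c)_0=0$, then $c=\nabla\cdot\boldsymbol b$. If $c$ is local, $\boldsymbol b$ can be taken local.
\end{lemma}

Thus $(\cdot,\cdot)_0$ is a real inner product on charges, for which every map $X\mapsto\ri[K,X]$ is antisymmetric. Local charges have local currents, and we always choose them so. By \eqref{moment} and the lemma, the components of a traceless field with zero divergence are themselves divergences. Adding $\nabla\cdot\boldsymbol b$ to $q_X$ changes $j_{KX}$ by $-\delta_Kb^1$. Therefore neither $\omega(j_{KX})$, for $\omega$ invariant under translations and $\tau^K$, nor $\PP_\fa j_{KX}$, for $K\in\fa$, depends on any choice. Finally, applying $\delta_K$ to the physical continuity equation shows that for conserved $K$ and $X$ we may take
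\beq\label{cov}
	j_{\ri[K,X]}=\delta_Kj_X .
\eeq

\subsection{Generalised Gibbs ensembles and free energy fluxes}\label{ssectGGE}

In this subsection $H$ is local, and $\fg$ is a finite-dimensional real Lie algebra of local conserved charges containing $H$. If the model has finitely many independent local conserved charges, one can take all of them. Set $\cM=\fg$ if $d=1$. If $d\ge2$, let $\cM$ be a sufficiently small open ball around $0$ in $\fg$. We use the following known facts.

\begin{itemize}
\item[(G1)] For $W\in\cM$, the flow $\tau^W$ has a unique KMS state $\omega_W$ at inverse temperature $1$. It is translation invariant and clustering.
\item[(G2)] The averages $\omega_W(a)$ of local observables, and the free energy $f(W)=-\lim_\Lambda|\Lambda|^{-1}\log{\rm Tr}\,e^{-W_\Lambda}$, are real analytic on $\cM$.
\item[(G3)] If $X\in\fg$ commutes with $W$ and $a$ is local, then $\frac{\dd}{\dd s}\omega_{W+sX}(a)|_{s=0}=-(X,a)_W$.
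\item[(G4)] The entropy density $s(\omega)$ is the infimum over cubes of the entropy per site. It is affine and upper semicontinuous on translation-invariant states, and $f(W)=\min_\omega[\omega(q_W)-s(\omega)]$, with the minimum attained at $\omega_W$.
\end{itemize}

For (G1) and (G2) see \cite{Araki,GN,BR} in one dimension, and \cite{BR,Simon,Kliesch} at high temperature. For (G3) see \cite[Thm 6.1]{Doyon2017} and \cite[App.~A]{DD}, and for (G4) see \cite[Sect.~6.2]{BR}. The subscript $W$ stands for $\omega_W$. By uniqueness, $\omega_W$ is invariant under the flow of any charge commuting with $W$.

Let $\ft\subset\fg$ be an abelian subalgebra, with a basis $Q_1,\dots,Q_n$ orthonormal for $(\cdot,\cdot)_0$. We abbreviate the densities and currents as $q_i$ and $j_{ki}$, and sum over repeated indices. In the state $\omega_\beta$ with $W=\beta^iQ_i\in\cM$, put
\[
	\avq_i=\omega_\beta(q_i),\qquad \avj_{ki}=\omega_\beta(j_{ki}),\qquad
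	\sC_{ij}=(q_j,q_i)_\beta=-\frac{\p\avq_i}{\p\beta^j},\qquad
	\sB_{kij}=(q_j,j_{ki})_\beta=-\frac{\p\avj_{ki}}{\p\beta^j}.
\]
These functions are real and analytic, and $\sC(0)=1$. We write $\sB_k$ for the matrix with entries $\sB_{kij}$. Where $\sC$ is invertible, $\sB_k\sC^{-1}=\p\avj_k/\p\avq$ is the flux Jacobian of the $k$th flow.

\begin{proposition}[\cite{TV,CDY,DD}]\label{propEKMS}
The matrices $\sB_k$ are symmetric. Hence there are analytic functions $g_k$ on $\ft\cap\cM$ with $g_k(0)=0$ and $\avj_{ki}=\p g_k/\p\beta^i$. They satisfy $\beta^kg_k=0$.
\end{proposition}

The rigorous statement in \cite{DD} is for chains, so we give a proof valid for all $d$ in appendix \ref{appEKMS}.

\section{Main results: no finite closure of the Euler equations}\label{sectMain}

There are two standard ways of saying that the charges in $\fg$ are all the charges of the model.

\begin{itemize}
\item[(L)] \emph{Linear completeness.} The space $\cQ_W$ is spanned by $\fg$, for all $W$ in some non-empty open subset of $\cM$.
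\item[(E)] \emph{Ergodic hypothesis near infinite temperature.} For some $\epsilon>0$, every ergodic stationary state with $s(\omega)>\log\kappa-\epsilon$ is one of the states $\omega_W$, $W\in\cM$.
\end{itemize}

The first closes the linearised Euler equations \cite{Spohn,DoyonProj}. The second is a weak form of the hypothesis under which the nonlinear equations are derived \cite{OVY,NY}. It allows arbitrary exceptional states of lower entropy.

\begin{theorem}\label{thmMain}
Let $H$ be local, and let $\fg\ni H$ be a finite-dimensional Lie algebra of local conserved charges. Assume either (L) or (E). Then
\beq\label{mainres}
	\omega_W(j_X)=0\quad\mbox{and}\quad(Y,j_X)_W=0\qquad\mbox{for all }W\in\cM,\ X,Y\in\fg .
\eeq
In particular, in every state where $\fg$ spans $\cQ_W$, all Drude weights $\|\PP j_X\|_W^2$ vanish. If $\fg$ is abelian, then all free energy fluxes $g_k$ vanish on $\cM$, and the open set in (L) may be replaced by any set of positive measure.
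\end{theorem}

Recall that in a chain $\cM$ contains all temperatures and chemical potentials. The open set in (L) can then be anywhere, and the conclusion holds everywhere.

At infinite temperature we can say more. One state suffices, the Hamiltonian and the charges may be quasi-local, and only the physical currents have to close.

\begin{theorem}\label{thmInf}
Let $d\ge1$ and let $H$ be quasi-local. Let $V\ni H$ be a finite-dimensional space of quasi-local conserved charges. Suppose that, at infinite temperature, $\PP j_X$ lies in the span of $V$ for all $X\in V$. Then $\PP j_X=0$ for all $X\in V$. In particular, if $\cQ_0$ is spanned by finitely many quasi-local charges, then the Drude weights of all conserved charges vanish.
\end{theorem}

The failure of closure can be quantified. Let $\ft$ be a space of commuting quasi-local charges, with orthonormal basis $Q_1,\dots,Q_n$. The total Drude weight of its generalised currents, and the Mazur lower bound for it obtained from $\ft$, are
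\[
	\sD(\ft)=\sum_{k,i}\|\PP_\ft\, j_{ki}\|_0^2,\qquad \sM(\ft)=\sum_{k,i,j}|(Q_j,j_{ki})_0|^2 .
\]
Neither depends on the basis. Mazur's inequality is $\sM\le\sD$.

\begin{theorem}\label{thmTwoThirds}
For every $d$ and every finite-dimensional space $\ft$ of commuting quasi-local charges,
\beq\label{twothirds}
	\sM(\ft)\le\tfrac23\,\sD(\ft).
\eeq
The constant $2/3$ is optimal.
\end{theorem}

If $H\in\ft$, the range of $\PP_\ft$ lies in $\cQ_0$. So at least one third of the weight is carried by conserved charges orthogonal to $\ft$, however large $\ft$ is.

\section{Applications and examples}\label{sectAppl}

\subsection{Non-integrable chains}

Under the full ergodic hypothesis, nothing moves on the Euler scale, whatever the initial state.

\begin{corollary}\label{corFrozen}
Let $d=1$, let $H$ and $\fg$ be as in Theorem \ref{thmMain}, and suppose that $\cS$ is the closed convex hull of $\{\omega_W:W\in\fg\}$. Then $\omega(j_X)=0$ for all $\omega\in\cS$ and $X\in\fg$. Let $\rho_N$ be arbitrary states on rings of $N$ sites, and let $\rho_N^t$ be their evolution under $H$ for a time $Nt$. Then, for all $t\in\R$, $X\in\fg$ and smooth $\phi$ on $\T=\R/\Z$,
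\[
	\lim_{N\to\infty}\frac1N\sum_x\phi(x/N)\big[\rho_N^t(q_X(x))-\rho_N(q_X(x))\big]=0 .
\]
\end{corollary}

The proof is in subsection \ref{ssectEnd}. The statement concerns the limit $N\to\infty$ at fixed $H$. It is compatible with sound that is long-lived but eventually damped, as in \cite{BH}.

\subsection{Integrable systems}\label{ssectInt}

At infinite temperature, define the flux Jacobian on conserved charges by $\sA X=\PP j_X$. Set $H^{(0)}=H$, and $H^{(m+1)}=\sA H^{(m)}$ for as long as $H^{(m)}$ is a quasi-local charge.

\begin{corollary}\label{corTower}
Suppose that the energy Drude weight at infinite temperature is non-zero. Then either some $H^{(m)}\in\cQ_0$ has no quasi-local density, or the $H^{(m)}$, $m\ge0$, form an infinite, linearly independent, commuting family of conserved charges.
\end{corollary}

This is proved in section \ref{sectInfinite}. It resembles the boost construction in \cite{Hokkyo}, with projected currents in place of conserved ones. It needs only a non-zero Drude weight, and allows any range and dimension, but it does not establish locality of the new charges.

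Next we show that \eqref{twothirds} is sharp. In a spin-$1/2$ chain, let $n(p)$ be the mode occupations of the Jordan-Wigner fermions. For a smooth real function $h$ on the circle, let $Q[h]$ be the quadratic charge $\sum_ph(p)(n(p)-\frac12)$. These charges commute, and
\[
	(Q[h],Q[\tilde h])_0=\frac14\int\frac{\dd p}{2\pi}\,h\tilde h .
\]
The total current of $Q[\tilde h]$ under the flow of $Q[h]$ is $Q[h'\tilde h]$. Take $h_1=1$, $h_2=\sqrt2\cos p$ and $h_3=\sqrt2\sin p$. These give the magnetisation, the energy and the spin current of the XX chain. Up to a common normalisation,
\[
	\sD=\int\frac{\dd p}{2\pi}\Big(\sum_kh_k'^2\Big)\Big(\sum_ih_i^2\Big)=6 .
\]
Among the overlaps $\int\frac{\dd p}{2\pi}h_k'h_ih_j$, those with $(k,i,j)=(2,1,3),(2,3,1),(3,1,2),(3,2,1)$ equal $\pm1$, and the others vanish. Hence $\sM=4=\frac23\sD$.

\subsection{The role of the hypotheses}

Gases and anharmonic chains have no infinite-temperature state, and the theorems do not apply to them. Continuous time matters as well, since a discrete-time shift transports every density at unit velocity.

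Free fermions with $H=Q[\varepsilon]$, for which $\sA$ multiplies $h$ by $\varepsilon'$, illustrate the remaining hypotheses of Theorem \ref{thmInf}. Let $\varepsilon$ be smooth with $\varepsilon'=1$ on an interval, and let $h$ be supported there. Then $\sA Q[h]=Q[h]$, so the condition $H\in V$ cannot be dropped. If instead $\varepsilon(p)=|p|$ on $[-\pi,\pi]$, multiplication by $\varepsilon'$ preserves the span of $|p|$ and $p$, with eigenvalues $\pm1$. Here the couplings of the two charges decay only as $r^{-2}$ and $r^{-1}$. So some decay condition is needed.

\section{An exchange relation}\label{sectExchange}

A Drude weight of generalised currents involves two flows and two transported charges. It turns out to be unchanged when the flows are exchanged and the charges are left in place. In integrable models this agrees with the form of the known Drude weights \cite{DS}, but it requires no integrability.

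\begin{proposition}\label{propExchange}
Let $\ft$ be a finite-dimensional space of commuting charges, let $\fa\subset\ft$ be a subspace, and let $\omega$ be a clustering state invariant under the flows of $\ft$. Then for $K,L,X,Y\in\ft$,
\beq\label{exchange}
	(j_{KX},\PP_\fa\,j_{LY})_\omega=(j_{LX},\PP_\fa\,j_{KY})_\omega .
\eeq
\end{proposition}

\begin{proof}
Let $\tau=\tau_1^Z$ with $Z\in\fa$. By invariance of the state,
\[
	F_{KL}(x):=\omega\big(\delta_Kq_X;\tau\delta_Lq_Y(x)\big)=-\omega\big(q_X;\tau\delta_K\delta_Lq_Y(x)\big).
\]
The derivations commute, so $F_{KL}=F_{LK}$. Now insert \eqref{cont} in both arguments of the first expression, and take the Fourier transform at wave vector $pe_1$. The transverse components of the currents drop out, leaving
\[
	\sum_xe^{\ri px_1}F_{KL}(x)=|1-e^{\ri p}|^2\sum_xe^{\ri px_1}\,\omega\big(j_{KX};\tau j_{LY}(x)\big).
\]
The last series converges absolutely, by clustering. Dividing by $|1-e^{\ri p}|^2$ and letting $p\to0$, we obtain $(j_{KX},\tau j_{LY})_\omega=(j_{LX},\tau j_{KY})_\omega$. Averaging over $Z$ gives \eqref{exchange}.
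\end{proof}

\section{Proofs at infinite temperature}\label{sectInfinite}

In this section the state is $\tr$, and we drop the subscript $0$. For commuting $K,X$, let $B(K,X,Y)=(Y,j_{KX})$. By \eqref{cont} and \eqref{moment},
\[
	B(K,X,Y)=\sum_{(x,y,z)}(y_1-z_1)\,\tr\big(\ri[q_K(x),q_X(y)]\,q_Y(z)\big),
\]
where the sum is over triples of sites modulo common translations. For Hermitian arguments, $\tr(\ri[a,b]c)$ is real and totally antisymmetric. In particular the summand decays rapidly in all three distances. Exchanging the last two arguments changes the sign of both factors, so
\beq\label{Bsym}
	B(K,X,Y)=B(K,Y,X)\in\R
\eeq
whenever $K$ commutes with $X$ and $Y$. Since $(y_1-z_1)+(z_1-x_1)+(x_1-y_1)=0$, three commuting charges also satisfy
\beq\label{Bcyc}
	B(K,X,Y)+B(X,Y,K)+B(Y,K,X)=0 .
\eeq
This is the cubic term of the EKMS relation. It implies $B(X,X,X)=0$.

\begin{proof}[Proof of Theorem \ref{thmTwoThirds}]
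Put $T_{ki}=\PP_\ft j_{ki}$ and $B_{kij}=B(Q_k,Q_i,Q_j)=(Q_j,T_{ki})$. For each pair $k,i$, the exchange relation gives $(T_{ki},T_{ik})=(T_{ii},T_{kk})$ (no summation). Therefore
\[
	\sum_{k,i}\|T_{ki}-T_{ik}\|^2=2\sD-2\Big\|\sum_kT_{kk}\Big\|^2\le2\sD .
\]
By \eqref{Bsym} and \eqref{Bcyc}, $B_{kij}+B_{ikj}=-B_{jki}$. Bessel's inequality and the parallelogram law then give
\[
	\sum_{k,i}\|T_{ki}-T_{ik}\|^2\ge\sum_{k,i,j}(B_{kij}-B_{ikj})^2=4\sM-\sum_{k,i,j}(B_{kij}+B_{ikj})^2=3\sM .
\]
Optimality was shown in subsection \ref{ssectInt}.
\end{proof}

The charges in Theorem \ref{thmInf} are not assumed to commute. The next lemma supplies the commutativity we need.

\begin{lemma}\label{lemCentral}
Let $K,X,Y$ be conserved charges with $Y=\sA X$. If $K$ commutes with $X$, then it commutes with $Y$.
\end{lemma}

\begin{proof}
The charges $Z=\ri[K,Y]$ and $Z'=\ri[K,Z]$ are conserved, hence fixed by $\PP$. Using the antisymmetry of $\delta_K$ twice, and then \eqref{cov},
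\[
	(Z,Z)=-(Z',Y)=-(Z',j_X)=(Z,\delta_Kj_X)=\big(Z,\sA(\ri[K,X])\big)=0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmInf}]
By hypothesis and \eqref{Bsym}, $\sA$ is a real symmetric operator on $V$. Write $H=\sum_vH_v$, where $H_v$ is the component in the eigenspace with eigenvalue $v$. Each $H_v$ is a linear combination of the charges $\sA^mH$. By Lemma \ref{lemCentral} and induction, it commutes with all of $V$.

Let $X\in V$ satisfy $\sA X=vX$, and let $w$ be any eigenvalue. The charges $H,X,H_w$ commute, so \eqref{exchange} gives
\[
	(j_{HX},\PP j_{XH_w})=(j_{XX},\PP j_{HH_w}).
\]
That is, $v\,B(X,H_w,X)=w\,B(X,X,H_w)$. By \eqref{Bsym}, $B(X,X,H_w)=0$ unless $w=v$. The cyclic identity now yields
\beq\label{key}
	v\|X\|^2=B(H,X,X)=-2B(X,X,H)=-2B(X,X,H_v).
\eeq
Suppose that $v\ne0$. For $X=H_v$ the right-hand side of \eqref{key} vanishes, so $H_v=0$. But then the right-hand side vanishes for every $X$ in the eigenspace, which is therefore trivial. Hence $\sA=0$ on $V$.

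For the last assertion, take $V$ to be the space of all quasi-local conserved charges. It embeds in $\cQ_0$ by Lemma \ref{lemDiv}, so it is finite-dimensional.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corTower}]
The projection $\PP$ commutes with the antiunitary map $a\mapsto a^*$. So a quasi-local density of $H^{(m)}$, if it exists, can be taken Hermitian. Suppose that all $H^{(m)}$ have one. They are conserved by Lemma \ref{lemDiv}, and they commute by Lemma \ref{lemCentral}. If they were linearly dependent, their span would be finite-dimensional and invariant under $\sA$. Theorem \ref{thmInf} would then give $\PP j_H=0$.
\end{proof}

\section{Proof of the main theorem}\label{sectProof}

Let $\ft$ be a maximal abelian subalgebra of $\fg$. It contains $H$, which is central. The orthogonal complement of $\ri[\ft,\fg]$ for $(\cdot,\cdot)_0$ is the centraliser of $\ft$, which is $\ft$ itself. Thus
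\beq\label{split}
	\fg=\ft\oplus\ri[\ft,\fg].
\eeq
We use the notation of subsection \ref{ssectGGE}. The aim is to show that, under either hypothesis, the flux Jacobians commute near $\beta=0$:
\beq\label{commute}
	\sB_k\sC^{-1}\sB_l=\sB_l\sC^{-1}\sB_k\qquad\mbox{for all }k,l .
\eeq
We first explain why this is enough.

\subsection{Rigidity of the free energy fluxes}

\begin{proposition}\label{propRigid}
If \eqref{commute} holds near $\beta=0$, then all $g_k$ vanish on $\ft\cap\cM$.
\end{proposition}

\begin{proof}
The currents are traceless, so $g=(g_1,\dots,g_n)$ vanishes at $0$ together with its first derivatives. Suppose that $g$ is not identically zero. By analyticity, its Taylor series has a lowest non-zero homogeneous part $u$, of degree $m\ge2$. We have $(\sB_k)_{ij}=-\p_i\p_jg_k$ and $\sC=1+O(|\beta|)$. The lowest-order terms of the EKMS relation and of \eqref{commute} therefore say that
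\beq\label{tangent}
	\beta\cdot u=0,
\eeq
and that the Hessian matrices of the $u_k$ commute. Take the $(l,k)$ entry of the commutator of the Hessians of $u_k$ and $u_l$, and sum over $k$ and $l$:
\[
	0=\p_l\p_ju_k\,\p_j\p_ku_l-\p_j\dv u\;\p_j\dv u
	=\p_k\big(\p_ju_l\,\p_l\p_ju_k-\p_ju_k\,\p_j\dv u\big).
\]
Let $\E$ denote the average over $\beta\in\R^n$ with the standard Gaussian measure, so that $\E[\p_kF]=\E[\beta^kF]$ for polynomials $F$. Differentiating \eqref{tangent} gives
\[
	\beta^k\p_ju_k=-u_j,\qquad\beta^k\p_l\p_ju_k=-(\p_lu_j+\p_ju_l).
\]
Hence
\[
	0=-\E\big[\p_ju_l\,(\p_lu_j+\p_ju_l)\big]+\E\big[u_j\,\p_j\dv u\big].
\]
One more integration by parts turns the last term into $\E[(\beta\cdot u-\dv u)\,\dv u]=-\E[(\dv u)^2]$. We arrive at
\beq\label{squares}
	\frac12\sum_{j,l}\E\big[(\p_ju_l+\p_lu_j)^2\big]+\E\big[(\dv u)^2\big]=0 ,
\eeq
an identity of the kind used for Korn's inequality and for Killing fields. It forces $\p_ju_l=-\p_lu_j$. The tensor $\p_i\p_ju_l$ is then symmetric in $i,j$ and antisymmetric in $j,l$, so it is zero. This contradicts $m\ge2$.
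\end{proof}

\subsection{Commutativity from linear completeness}

\begin{proposition}\label{propL}
If $\fg$ spans $\cQ_W$ for a set of $W\in\ft\cap\cM$ of positive measure in $\ft$, then \eqref{commute} holds near $0$.
\end{proposition}

\begin{proof}
The analytic function $\det\sC$ equals $1$ at the origin, so its zeros form a null set. Take $W$ in the given set with $\det\sC\neq0$. Since $H\in\ft$, we have $\PP_\ft=\PP_\ft\PP$. Moreover $\PP_\ft$ fixes $\ft$ and annihilates every vector $\delta_Kq_X$ with $K\in\ft$. By \eqref{split}, $\PP_\ft$ is thus the projection onto the span of $\ft$, and
\[
	(j_{ki},\PP_\ft\,j_{lj})_W=(\sB_k\sC^{-1}\sB_l)_{ij}.
\]
Proposition \ref{propExchange} gives \eqref{commute} at $W$. After multiplication by $\det\sC$, both sides of \eqref{commute} are analytic on the convex set $\ft\cap\cM$. They agree on a set of positive measure, hence everywhere.
\end{proof}

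\subsection{Commutativity from the ergodic hypothesis}

Hypothesis (E) gives no direct information on $\cQ_W$, so we argue differently. We run all the flows at once, starting from a slowly varying state. The relative entropy method \cite{Yau,OVY,NY} gives the currents to first order in the Euler times, and \eqref{commute} will express the equality of mixed derivatives.

\begin{proposition}\label{propE}
Under (E), equation \eqref{commute} holds near $0$.
\end{proposition}

\begin{proof}
\emph{Step 1: static estimates.} For a translation-invariant state $\omega$, define $\avq(\omega)\in\fg$ by $(\avq(\omega),X)_0=\omega(q_X)$. These vectors form a bounded set. For $\beta$ in a small open ball $U\subset\ft$ around $0$, let
\[
	I_\beta(\omega)=\beta^i\omega(q_i)-s(\omega)-f(\beta)\ge0,\qquad\Delta(\omega)=\avq(\omega)-\avq(\omega_\beta).
\]
Constants below are uniform in $\beta\in U$. By (G2) and (G4), $f$ is concave and $\nabla f(W)=\avq(\omega_W)$. For small $Z\in\fg$, the variational principle gives
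\[
	I_\beta(\omega)\ge f(\beta+Z)-f(\beta)-\omega(q_Z)\ge-(\Delta(\omega),Z)_0-C|Z|^2 .
\]
Choosing $Z$ to be a small negative multiple of $\Delta(\omega)$, we find
\beq\label{pinsker}
	|\Delta(\omega)|^2\le CI_\beta(\omega).
\eeq

By (G3), the Hessian of $f$ at $0\in\fg$ is $-1$, so $\nabla f$ is a diffeomorphism between neighbourhoods of $0$. No other point of $\cM$ is mapped into the image neighbourhood. Indeed, a concave function with equal gradients at two points is affine between them, whereas $f$ is strictly concave near $0$. So for local Hermitian $a$ there is a smooth function $\Phi_a$ such that $\omega_W(a)=\Phi_a(\avq(\omega_W))$ whenever $\avq(\omega_W)$ is small. Consider the continuous affine functional
\[
	R(\omega)=\omega(a)-\omega_\beta(a)-\nabla\Phi_a(\avq(\omega_\beta))\cdot\Delta(\omega).
\]
For every $W\in\cM$ we have $|R(\omega_W)|\le C|\Delta(\omega_W)|^2$. This follows from Taylor's theorem when $\Delta$ is small, and from the boundedness of $R$ otherwise. By \eqref{pinsker}, $|R|\le CI_\beta$ on all the states $\omega_W$. By (E), any other ergodic stationary state has $I_\beta\ge\epsilon/2$, provided that $U$ is small enough. So the same bound holds at all extreme points of $\cS$, with a larger constant. The functionals $\pm R-CI_\beta$ are affine and upper semicontinuous, and Bauer's maximum principle extends the bound to $\cS$.

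Now let $\omega$ be invariant under translations and under all the flows of $\ft$. Then $\omega\in\cS$. Also $\omega(\delta_Kq_X)=0$ for $K\in\ft$, so $\Delta(\omega)\in\ft$ by \eqref{split}, with components $\omega(q_i)-\avq_i(\beta)$. Along $\ft$, the derivative of $\Phi_{j_{ki}}$ is given by the flux Jacobian. Treating $j_k=(j_{ki})_i$ as a vector, we have shown that
\beq\label{closure}
	\big|\omega(j_k)-\avj_k(\beta)-\sB_k\sC^{-1}\Delta(\omega)\big|\le CI_\beta(\omega).
\eeq

\emph{Step 2: the initial state.} Let $b:\T\to U$ be smooth, and put $s_0=\int s(\omega_{b(\xi)})\,\dd\xi$. Cut the torus $(\Z/N\Z)^d$, with $N=\ell^2$, into cubes of side $\ell$. Let $\rho_N$ be the product, over the cubes, of the restrictions of $\omega_{b(x_1/N)}$, where $x$ is a corner of the cube. By (G4), its entropy satisfies $\liminf N^{-d}S(\rho_N)\ge s_0$.

Evolve $\rho_N$ by $e^{-\ri Nt^kQ_k}$, $t\in\R^n$, and apply Lemma \ref{lemLimit} of appendix \ref{appLimit}. It provides states $\omega_{\xi,t}$, invariant under translations and under the flows of $\ft$. For each smooth $\phi:\T\to\R^n$, it also provides a Lipschitz function $m_\phi$, with $m_\phi(0)=\int\phi\cdot\avq(b)\,\dd\xi$, such that for almost every $t$
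\beq\label{limit}
	m_\phi(t)=\int\phi\cdot\omega_{\xi,t}(q)\,\dd\xi,\qquad
	\frac{\p m_\phi}{\p t^k}=\int\phi'\cdot\omega_{\xi,t}(j_k)\,\dd\xi,\qquad
	\int s(\omega_{\xi,t})\,\dd\xi\ge s_0 .
\eeq

\emph{Step 3: relative entropy.} For small $t$, define
\[
	\beta(\xi,t)=b(\xi)-t^l\,(\sC^{-1}\sB_l)(b(\xi))\,b'(\xi)\in U .
\]
This solves all the Euler equations approximately:
\[
	r_k:=\p_{t^k}\beta+(\sC^{-1}\sB_k)(\beta)\,\p_\xi\beta=O(|t|).
\]
Set
\[
	\eta(t)=\int\big[\beta\cdot\omega_{\xi,t}(q)-f(\beta)\big]\dd\xi-s_0 .
\]
As $\beta$ is affine in $t$, the first term can be expressed through finitely many functions $m_\phi$. This defines $\eta$ as a Lipschitz function near $0$, with $\eta(0)=0$. By \eqref{limit}, $\eta(t)\ge\int I_\beta(\omega_{\xi,t})\,\dd\xi\geq0$ almost everywhere.

Write $\Delta=\omega_{\xi,t}(q)-\avq(\beta)$, and note that $\int\p_\xi\beta\cdot\avj_k(\beta)\,\dd\xi=\int\p_\xi g_k(\beta)\,\dd\xi=0$. Using \eqref{limit} and the symmetry of $\sB_k$ and $\sC$, we get
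\begin{align*}
	\frac{\p\eta}{\p t^k}&=\int\big[\p_{t^k}\beta\cdot\Delta+\p_\xi\beta\cdot\omega_{\xi,t}(j_k)\big]\dd\xi\\
	&=\int\Big[r_k\cdot\Delta+\p_\xi\beta\cdot\big(\omega_{\xi,t}(j_k)-\avj_k(\beta)-\sB_k\sC^{-1}\Delta\big)\Big]\dd\xi .
\end{align*}
By \eqref{pinsker} and \eqref{closure}, $|\nabla\eta|\le C|t|\sqrt\eta+C\eta$ almost everywhere. The maximum $\mu$ of $\eta$ over $|t|\le h$ therefore obeys $\mu\le Ch^2\sqrt\mu+Ch\mu$. Taking $h$ small, we conclude that $\eta(t)=O(|t|^4)$.

\emph{Step 4: mixed derivatives.} By \eqref{pinsker} and \eqref{closure} again, $\int|\omega_{\xi,t}(j_k)-\avj_k(\beta)|\,\dd\xi=O(|t|^2)$. Expanding $\avj_k(\beta)$ in $t$ gives, almost everywhere,
\[
	\frac{\p m_\phi}{\p t^k}=c_k+M_{kl}t^l+O(|t|^2),\qquad
	M_{kl}=\int\phi'\cdot(\sB_k\sC^{-1}\sB_l)(b)\,b'\,\dd\xi ,
\]
with constants $c_k$. As $h\to0$, the gradients of $h^{-2}[m_\phi(ht)-h\,c\cdot t]$ converge in $L^\infty$ on the unit ball to the field $Mt$. This field is thus curl-free, that is, $M_{kl}=M_{lk}$. Since $\phi$ is arbitrary, the vector
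\[
	(\sB_k\sC^{-1}\sB_l-\sB_l\sC^{-1}\sB_k)(b(\xi))\,b'(\xi)
\]
does not depend on $\xi$. We can choose $b$ with $b'=0$ at one point, and with any prescribed value in $U$ and any prescribed derivative at another. Hence \eqref{commute} holds on $U$.
\end{proof}

\subsection{End of the proof}\label{ssectEnd}

\begin{proof}[Proof of Theorem \ref{thmMain}]
Let $O$ be the open set in (L), or $O=\cM$ under (E). Given $W\in O$, choose a maximal abelian subalgebra $\ft\ni W$. Then $O\cap\ft$ is a non-empty open subset of $\ft$, and Proposition \ref{propL} or \ref{propE} applies. By Proposition \ref{propRigid}, the free energy fluxes of $\ft$ vanish. As $H\in\ft$, we get $\omega_W(j_X)=0$ for $X\in\ft$. For $X=\ri[K,Y]$ with $K\in\ft$, equation \eqref{cov} gives $\omega_W(j_X)=\omega_W(\delta_Kj_Y)=0$. By \eqref{split}, $\omega_W(j_X)=0$ for all $X\in\fg$ and $W\in O$. By analyticity, this holds for all $W\in\cM$. If $\fg$ is abelian, then $\ft=\fg$, and Proposition \ref{propL} needs only a set of positive measure.

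It remains to prove the second equality in \eqref{mainres}. Fix $W\in\cM$. The map $Y\mapsto\ri[W,Y]$ is antisymmetric on $\fg$. So the complexification of $\fg$ is spanned by elements of $\fg$ which commute with $W$, and by eigenvectors with eigenvalues $\ri\lambda$, $\lambda\in\R\setminus\{0\}$. If $Y$ commutes with $W$, then $(Y,j_X)_W=0$ by (G3). If $\ri[W,Y]=\ri\lambda Y$, then $(j_X,\tau_t^Wq_Y)_W=e^{\ri\lambda t}(j_X,Y)_W$. Lemma \ref{lemKMS} of appendix \ref{appEKMS}, together with \eqref{cov} extended by complex linearity, then gives
\[
	(e^{-\lambda}-1)(j_X,Y)_W=-\ri\,\omega_W(\delta_Yj_X)=-\ri\,\omega_W(j_{\ri[Y,X]})=0 .
\]
Thus $j_X$ is orthogonal to $\fg$ in $\cH_W$. If $\fg$ spans $\cQ_W$, this means that $\PP j_X=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corFrozen}]
We check (E). By Milman's theorem, an ergodic stationary state $\omega$ is a limit of states $\omega_{W_m}$. If $s(\omega)$ is close to $\log\kappa$, then $\avq(\omega)$ is small, by \eqref{pinsker} at $\beta=0$. The local invertibility of $\nabla f$ then shows that $W_m$ converges to some $W$, and $\omega=\omega_W$. These two facts from Step 1 did not use (E).

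Theorem \ref{thmMain} now gives $\omega(j_X)=0$ for all the states $\omega_W$, hence on their closed convex hull $\cS$. Apply Lemma \ref{lemLimit}, with the single flow $H$, to any subsequence of $\rho_N$. The limit function $m$ has zero derivative almost everywhere, so it is constant.
\end{proof}

\section{Conclusion}

We have shown that, in a quantum spin system, a finite set of local charges cannot be both complete and ballistically transported. For chains this holds at all temperatures. In this class of systems, the only Euler equation with finitely many components is the trivial one. At infinite temperature the obstruction has a sharp quantitative form, the two-thirds bound.

Several questions remain. In dimension $d\ge2$ our use of analyticity does not reach ordered phases, where Goldstone modes have to be added to the hydrodynamic variables. We have not excluded a finite-dimensional space $\cQ_0$ containing charges with slowly decaying densities, and it would be interesting to know whether a finite-range Hamiltonian can sustain sound in that way. Finally, a vanishing Drude weight means that transport is slower than ballistic. Showing that it is diffusive requires information beyond the Euler scale.

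\appendix

\section{Densities and divergences}\label{appDens}

We prove Lemma \ref{lemDiv}. Telescoping along a shortest lattice path shows that
\beq\label{tele}
	a-a(-y)=\nabla\cdot\boldsymbol b ,
\eeq
where $b^\alpha$ is ${\rm sgn}(y_\alpha)$ times a sum of $|y_\alpha|$ translates of $a$. The translations have length at most $|y|$, where $|y|$ is the maximum norm.

Order $\Z^d$ lexicographically, and let $\Pi_y=E_{\{x\succeq y\}}-E_{\{x\succ y\}}$. In a product basis built from the identity and traceless one-site operators, $\Pi_y$ keeps the terms whose first non-trivial site is $y$. The $\Pi_y$ are thus mutually orthogonal projections for the inner product $\tr(a^*b)$. They commute with $E_r$, and $\Pi_yE_r=0$ for $|y|>r$. Hence
\[
	\|\Pi_yc\|\le2\|c-E_{|y|-1}c\|\quad(y\neq0),\qquad\|\Pi_yc-E_r\Pi_yc\|\le2\|c-E_rc\| .
\]
By these bounds, $c=\sum_y\Pi_yc$, and the series $\hat c=\sum_y(\Pi_yc)(-y)$ converges in $\fA_\infty$. So does the sum of the fields \eqref{tele} for $a=\Pi_yc$. Therefore $c-\hat c$ is a divergence. If $c$ is local, all these sums are finite. Since $\hat c(x)$ lies in the range of $\Pi_x$, we have $(c,c)_0=(\hat c,\hat c)_0=\tr(\hat c^*\hat c)$. The trace is faithful, so $(c,c)_0=0$ implies $\hat c=0$.

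\section{The EKMS relation on the lattice}\label{appEKMS}

We follow the argument of \cite{DD}, arranged so that only real times are needed in the clustering estimates.

\begin{lemma}\label{lemKMS}
Let $W\in\cM$, let $a,b$ be local, and let $\pi$ be a polynomial. Suppose that $F(t)=\sum_x\pi(x)\,\omega_W(a;\tau^W_tb(x))$ coincides, for real $t$, with an entire function of exponential type. Then
\[
	\sum_x\pi(x)\,\omega_W([b(x),a])=F(\ri)-F(0).
\]
\end{lemma}

\begin{proof}
Let $F_x(t)=\omega_W(a;\tau_t^Wb(x))$ and $G_x(t)=\omega_W(\tau_t^Wb(x);a)$. By the KMS condition, $F_x$ extends to a bounded analytic function on the strip $0<{\rm Im}\,t<1$, with boundary value $F_x(t+\ri)=G_x(t)$. For any Gaussian $\varphi$, a shift of contour gives $\int\varphi(t)G_x(t)\,\dd t=\int\varphi(t-\ri)F_x(t)\,\dd t$.

By \eqref{clus} and the Lieb-Robinson bound, $F_x(t)$ and $G_x(t)$ are exponentially small in $|x|$ for $|x|\ge C(1+|t|)$, and they are bounded otherwise. We may therefore multiply by $\pi(x)$ and sum under the integrals. With $G=\sum_x\pi(x)G_x$, shifting the contour back gives $\int\varphi(t)G(t)\,\dd t=\int\varphi(t)F(t+\ri)\,\dd t$. Hence $G(0)=F(\ri)$, which is the claim.
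\end{proof}

\begin{proof}[Proof of Proposition \ref{propEKMS}]
By \eqref{moment} and the invariance of $\omega=\omega_\beta$,
\[
	\sB_{kij}=\sum_xx_1\,\omega(q_j;\delta_kq_i(x))=-\sum_xx_1\,\omega(\delta_kq_j;q_i(x))=\sum_xx_1\,\omega(\delta_kq_j(x);q_i)=\overline{\sB_{kji}} .
\]
These numbers are real by (G3). So $\sB_k$ is symmetric, and $g_k$ exists on the convex set $\ft\cap\cM$.

Put $c_y=\ri[q_i(y),q_j]$. Then $\delta_iq_j+\delta_jq_i=\sum_y(c_y-c_y(-y))$. By \eqref{cont} and \eqref{tele}, $j_{ij}+j_{ji}$ equals $-\sum_yy_1c_y$ up to a divergence. Next, by \eqref{moment}, the function $F(t)=\sum_yy_1\,\omega(q_j;\tau_t^Wq_i(y))$ has the constant derivative $\beta^k(q_j,\tau^W_tj_{ki})_\beta=\beta^k\sB_{kij}$. Lemma \ref{lemKMS} gives $\sum_yy_1\,\omega(c_y)=-\beta^k\sB_{kij}$. Therefore
\[
	\p_i\p_j(\beta^kg_k)=\avj_{ij}+\avj_{ji}-\beta^k\sB_{kij}=0 .
\]
The function $\beta^kg_k$ vanishes at $0$ together with its gradient, so it is identically zero.
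\end{proof}

\section{Euler-scale limits}\label{appLimit}

Commuting local charges commute as operators on all large tori, by \eqref{cont}. The following compactness statement requires no assumption on the dynamics.

\begin{lemma}\label{lemLimit}
Let $Q_1,\dots,Q_n$ be commuting local charges, and let $\rho_N$ be states on $(\Z/N\Z)^d$ for a sequence $N\to\infty$. Put $\rho_N^t=e^{-\ri Nt^kQ_k}\rho_Ne^{\ri Nt^kQ_k}$. There are a subsequence and a measurable family of states $\omega_{\xi,t}$, $(\xi,t)\in\T\times\R^n$, invariant under translations and under the flows of the $Q_k$, with the following properties.
\begin{itemize}
\item[(a)] Let $X$ be a local charge commuting with all $Q_k$, and let $\phi$ be smooth. Then the functions $m_N(t)=N^{-d}\sum_x\phi(x_1/N)\rho_N^t(q_X(x))$ converge locally uniformly to a Lipschitz function $m$. For almost every $t$,
\[
	m(t)=\int\phi\;\omega_{\xi,t}(q_X)\,\dd\xi,\qquad\frac{\p m}{\p t^k}=\int\phi'\,\omega_{\xi,t}(j_{Q_kX})\,\dd\xi .
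\]
\item[(b)] For almost every $t$, $\int s(\omega_{\xi,t})\,\dd\xi\ge\liminf_NN^{-d}S(\rho_N)$.
\end{itemize}
\end{lemma}

\begin{proof}
For local $a$, let $u_N^a(\xi,t)$ be the mean of $\rho_N^t(a(x))$ over the sites with $x_1=\lfloor N\xi\rfloor$. These functions are bounded by $\|a\|$, and local observables have a countable basis. So, along a subsequence, they all converge weakly-$*$ in $L^\infty$. Linearity, positivity and normalisation pass to the limit, which therefore defines a state $\omega_{\xi,t}$ for almost every $(\xi,t)$.

Translating $a$ by one site either leaves $u_N^a$ unchanged or shifts $\xi$ by $1/N$. Hence the limit states are translation invariant. Also $u_N^{\delta_ka}=N^{-1}\p_{t^k}u_N^a$ tends to zero as a distribution. Thus $\omega_{\xi,t}\circ\delta_k=0$ on local observables, and by continuity on $\fA_\infty$. This is invariance under the flows.

By \eqref{cont} and summation by parts,
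\[
	\frac{\p m_N}{\p t^k}=N^{-d}\sum_xN\Big[\phi\Big(\frac{x_1+1}N\Big)-\phi\Big(\frac{x_1}N\Big)\Big]\rho_N^t\big(j_{Q_kX}(x)\big).
\]
The $m_N$ are thus uniformly bounded and uniformly Lipschitz. They and their derivatives converge weakly to the integrals in (a), and (a) follows.

For (b), let $\Lambda$ be a cube of side $r$. Pack the torus with translates of $\Lambda$, leaving $O(rN^{d-1})$ sites uncovered. Apply subadditivity of entropy, average over translates of the packing, and use concavity within each slice of constant $x_1$. This gives
\[
	N^{-d}S(\rho_N)=N^{-d}S(\rho_N^t)\le r^{-d}\int S\big(u_N(\xi,t)|_\Lambda\big)\,\dd\xi+O(r/N),
\]
where $u_N|_\Lambda$ is the state $a\mapsto u_N^a$ on $\Lambda$. Integrate against a smooth, compactly supported probability density in $t$. The resulting functional of $u_N|_\Lambda$ is concave and continuous in $L^2$, hence weakly upper semicontinuous. It follows that $\liminf_NN^{-d}S(\rho_N)\le r^{-d}\int S(\omega_{\xi,t}|_\Lambda)\,\dd\xi$ for almost every $t$. Letting $r\to\infty$, dominated convergence gives (b).
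\end{proof}

\end{document}
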